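\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\setlist[enumerate]{label=(\textit{\roman*})}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cone}{cone}
\newcommand{\kk}{\Bbbk}
\newcommand{\W}{\mathcal W}
\newcommand{\bS}{\mathbf S}

\begin{document}

\title[Fukaya categories of surfaces via triangular gluing]{Deformations of Fukaya categories of surfaces via triangular gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

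\begin{abstract}
Barmeier, Schroll and Wang showed that the A$_\infty$ deformations of the partially wrapped Fukaya category of a graded orbifold surface arise by compactifying boundary components. We give a short proof. The category is described by a block triangular algebra with a block for each handle, orbifold point and further boundary component, and one exact sequence reduces its deformation theory to that of the blocks.

We also examine the surfaces in which every component with a boundary stop can be compactified. For these the theorem needs a correction. We give a counterexample to the literal statement and prove a corrected form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Removing a divisor from a symplectic manifold simplifies its Fukaya category, and Seidel \cite{Sei} proposed that putting it back should amount to an A$_\infty$ deformation. For surfaces this proposal can be tested completely. The partially wrapped Fukaya category $\W(\bS)$ of a graded surface is the perfect derived category of a graded gentle algebra \cite{HKK,LP}, and orbifold points of order $2$ can be allowed \cite{BSW1,CK}. The main theorem of Barmeier, Schroll and Wang \cite[Theorems 1.2 and 6.1]{BSW2} says that \emph{every} deformation of $\W(\bS)$ comes from a partial compactification.

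Their proof meets three difficulties. The group $\HH^2$ is found by sorting the cocycles in a Bardzell resolution for DG gentle algebras. Some cocycles are curvature terms, and removing them uses a classification of unbounded twisted complexes over gentle and skew-gentle algebras. Finally, fully wrapped components of winding number $0$ call for a localization.

In this paper we show that these questions are local. We write $\W(\bS)$ as the perfect derived category of a block triangular algebra $A$ which acts on a vector space $N$ and has the \emph{same} blocks above the diagonal as $\End(N)$. These blocks cancel when the Hochschild complex of $A$ is compared with $\RHom_A(N,N)$. What remains is a sum of contributions of very small algebras. The curvature problem becomes Koszul duality between $\kk[q]$ and $\kk[p]/(p^2)$, and winding number $0$ needs no special treatment.

\subsection{Main results}

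Let $\bS$ be a graded orbifold surface with at least one boundary stop. A boundary component \emph{contributes} if it has exactly one boundary stop and winding number $1$, or if it has no boundary stop (it may be fully stopped) and winding number $1$ or $2$. Let $d$ be the number of such components. For $\lambda\in\mathbb A^d$, let $\bS_\lambda$ be obtained by collapsing the $i$th of them whenever $\lambda_i\ne0$. It becomes an orbifold point if its winding number is $1$, and a smooth point otherwise.

\subsection*{Deformations of Fukaya categories of surfaces}

Call $\bS$ \emph{exceptional} if every component with a boundary stop contributes. So $\bS$ is non-exceptional exactly when every $\bS_\lambda$ keeps a boundary stop, as the definition of $\W$ in \cite{BSW2} requires. This is also the case treated in the proof of \cite[Theorem 6.1]{BSW2}.

\begin{theorem}[Sections \ref{s:hh} and \ref{s:def}]\label{main}
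For every $\bS$ we have $\dim\HH^2(\W(\bS))=d$. If $\bS$ is not exceptional, there is a family $\{B_\lambda\}_{\lambda\in\mathbb A^d}$ of DG algebras inducing idempotent-complete pretriangulated DG categories $\per B_\lambda\subset\W_\lambda\subset\mathrm D(B_\lambda)$, with $\HH^\bullet(\W_\lambda)\simeq\HH^\bullet(B_\lambda)$, such that:
\begin{enumerate}
\item $\W_\lambda\simeq\W(\bS_\lambda)$ for all $\lambda$, and in particular $\W_0\simeq\W(\bS)$;
\item the family is versal at every $\lambda$ and semi-universal at $0$;
\item every $B_\lambda$ is formal, and every $\W_\lambda$ has a formal generator;
\item if all coordinates of $\lambda$ are nonzero, then $\HH^2(\W_\lambda)=0$ and this generator is intrinsically formal.
\end{enumerate}
\end{theorem}

\subsection*{Exceptional surfaces and pillowcases}

The theorem in \cite{BSW2} is stated for exceptional surfaces too, but in that generality it is false: for a certain annulus no semi-universal family of DG algebras has a formal central fibre (Proposition \ref{counter}). We prove the following instead.

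\begin{theorem}[Sections \ref{s:exc} and \ref{s:pillow}]\label{exc}
Let $\bS$ be exceptional.
\begin{enumerate}
\item Suppose some component does not contribute, and let $\bar\bS$ be obtained by giving it exactly one boundary stop. Then Theorem \ref{main} applies to $\bar\bS$. Moreover $\W(\bS)$ is a localization or a full subcategory of $\W(\bar\bS)$, and the induced map on $\HH^2$ is bijective. The same holds for $\bS_\lambda$ and $\bar\bS_\lambda$ whenever $\bS_\lambda$ has a boundary stop.
\item Suppose all components contribute. Then there is a family of finite-dimensional algebras in degree $0$ over $\mathbb A^d$, inducing categories $\W_\lambda$ as above, which is semi-universal at $0$ and versal outside a hypersurface $\{m=1\}$. Here $m$ is a monomial involving all coordinates. If $\bS_\lambda$ has a boundary stop, then $\W_\lambda\simeq\W(\bS_\lambda)$. If $m(\lambda)\ne0,1$, then $\W_\lambda$ is the Fukaya category of a pillowcase.
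\end{enumerate}
\end{theorem}

Two limits of this statement should be noted. We make no claim about $\W(\bS_\lambda)$ when $\bS_\lambda$ has boundary but no boundary stop, a case not covered by the definitions in \cite{BSW2}. Thus in (\textit i) generic rigidity is proved for $\bar\bS$ only. In (\textit{ii}) we exclude a hypersurface; the pillowcase family of \cite[Section 7]{BSW2} also degenerates along one.

\subsection*{Earlier work}

The standard dissection, the three local deformations, and the idea of trading an arc ending on a fully wrapped component for an arc around it are taken from \cite{BSW2}. No result proved there is used. Burban and Drozd \cite{BD} described gentle and skew-gentle algebras as subalgebras of triangular matrix algebras. The exact sequence \eqref{ses} goes back to Happel \cite{Hap} and Cibils \cite{Cib}; see also \cite{Dou,Kel}. The full Hochschild cohomology of gentle and skew-gentle algebras is computed by path combinatorics in \cite{CSSS,Opp,BSSWW}, and we do not use these computations either. What we add is the comparison with the module $N$, which makes the problem additive, and the treatment of exceptional surfaces.

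\section{Partially wrapped Fukaya categories of surfaces}\label{s:fuk}

The field $\kk$ is algebraically closed of characteristic $0$, and surfaces are connected. Modules are left DG modules, and paths and morphisms are composed from left to right, so that $\Hom(Ae,Ae')=eAe'$. We write $\per A\subset\mathrm D(A)$ for the DG categories of perfect and of all cofibrant modules.

If $\bS$ has genus $g$, $K$ orbifold points and boundary winding numbers $w_i$, the Poincar\'e--Hopf formula reads
\begin{equation}\label{ph}
4g+K+\textstyle\sum_i(2-w_i)=4.
\end{equation}
We use two facts from the construction of $\W(\bS)$, due to \cite[Section 3]{HKK} for smooth surfaces and to \cite{BSW1} for orbifolds.

\begin{itemize}
\item[(W1)] Let graded arcs cut $\bS$ into discs with one boundary stop, annuli bounded on one side by a full boundary stop, and one bigon with a corner at each orbifold point. Then $\W(\bS)\simeq\per A$, where $A$ has a basis consisting of one idempotent per arc and the paths between ends of arcs. These paths run along the boundary away from the stops, or around an orbifold point outside its bigon. The product is concatenation. The differential sends the boundary side of each bigon to the parallel path around its orbifold point, and kills the other paths.
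\item[(W2)] A graded arc with both ends on the boundary defines an object of $\W(\bS)$, independently of the dissection. Its $\Ext^\bullet$ to or from a disjoint arc has the boundary paths as a basis.
\end{itemize}

\subsection{Blocks}

\begin{definition}
A \emph{block} $X=(\Lambda,N)$ is a DG algebra $\Lambda$ with a finite-dimensional module $N$. The \emph{gluing} of two blocks is the block
\[
X*X'=\left(\begin{pmatrix}\Lambda&\Hom_\kk(N',N)\\0&\Lambda'\end{pmatrix},\ N\oplus N'\right).
\]
\end{definition}

Gluing is associative. The algebra of $X_1*\dots*X_r$ is
\[
B=\bigoplus_i\Lambda_i\oplus\bigoplus_{i<j}N_i\otimes N_j^*,\qquad (n\otimes v)(n'\otimes v')=n\langle v,n'\rangle\otimes v'.
\]
We write $e_i$ for the unit of $\Lambda_i$ and call $\bigoplus N_i$ the \emph{total module}. Shifting $N_i$ does not change the Morita class of $B$.

The formula for $B$ makes sense for arbitrary triples $(\Lambda_i,U_i,V_i)$ consisting of a DG algebra, a left and a right module with a pairing $V_i\otimes_{\Lambda_i}U_i\to\kk$. Quasi-isomorphisms of triples induce quasi-isomorphisms of glued algebras.

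\subsection{Generators}

Choose a component $\partial_0$ with a boundary stop, and a segment $I\subset\partial_0$ between consecutive stops. Each handle, orbifold point and other boundary component of $\bS$ can be enclosed in its own piece attached along $I$. We give each piece the following arcs starting on $I$, where $w$ is the winding number of the enclosed component.

\begin{center}\small
\begin{tabular}{lllll}
 & piece & arcs & $\Lambda$ & $N$\\\hline
I & handle & two, with interlaced ends & $\Lambda_{\mathrm I}$ & $\kk^4$\\
II & orbifold point & two, ending at it & $\kk\times\kk$ & $\Lambda$\\
III & $s\ge1$ boundary stops & $s+1$, separating the stops & $\Lambda_{\mathrm{III}}$ & $\kk^{s+1}$\\
IV & full boundary stop & one, going around it & $\kk[p]/(p^2)$, $|p|=1-w$ & $\Lambda$\\
V & no stop & one, ending on it & $\kk[q]$, $|q|=w$ & $\kk$\\
VI & further stop on $\partial_0$ & one, to another segment & $\kk$ & $\kk$
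\end{tabular}
\end{center}

Here $\Lambda_{\mathrm I}$ consists of the upper triangular $4\times4$ matrices with $m_{11}=m_{33}$ and $m_{22}=m_{44}$, graded through some grading of $\kk^4$. The algebra $\Lambda_{\mathrm{III}}$ is the path algebra of a chain $p_1\cdots p_s$ of arrows of degree $0$ and one arrow $q$ of degree $w$ parallel to the chain. Its module $N$ is one-dimensional at each vertex, and each $p_i$ acts by $1$. In types III and V the element $q$ acts by $0$.

\begin{proposition}\label{std}
We have $\W(\bS)\simeq\per A$, where $A$ is the gluing of these blocks in their order along $I$. Any order can be realized.
\end{proposition}

\begin{proof}
The arcs satisfy (W1), and the pieces can be attached in any order. Let $N_i$ have as a basis the ends on $I$ of the arcs of the $i$th piece, and let the path along $I$ between two ends act as the corresponding matrix unit. The paths within one piece span $\Lambda_i$. A path between different pieces runs along $I$, and there is exactly one for each pair of ends. These are the matrix units of $\Hom(N_j,N_i)$. Paths off $I$ compose to zero with them.

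For an orbifold point, (W1) gives the type III block with $s=1$ and $dp=q$. It contains $\kk\times\kk$ as a quasi-isomorphic subalgebra.
\end{proof}

We call $A$ a \emph{standard algebra} of $\bS$. Its differential is zero. Compactifying a component other than $\partial_0$ replaces its block by one of type II if $w=1$, and deletes its block if $w=2$.

\section{Hochschild cohomology}\label{s:hh}

Let $C(\Lambda,L)$ be the Hochschild complex with coefficients in a bimodule $L$, and write $\HH^\bullet(\Lambda)$ for its cohomology when $L=\Lambda$. We use that restriction
\begin{equation}\label{lvdb}
\HH^\bullet(\mathcal B)\to\HH^\bullet(\Lambda)
\end{equation}
is bijective for every small full DG subcategory $\mathcal B\subset\mathrm D(\Lambda)$ containing $\Lambda$ \cite[Theorem 4.4.1]{LV}.

For a block $X=(\Lambda,N)$, the action on $N$ gives a map
\[
\chi\colon C(\Lambda,\Lambda)\to E(X):=C(\Lambda,\End_\kk N)=\RHom_\Lambda(N,N).
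\]
Put $F(X)=\cone(\chi)[-1]$ and $\bar E(X)=\cone(\kk\to E(X))$. For all our blocks, $E(X)$ has finite-dimensional cohomology.

\subsection{Gluing}

\begin{lemma}\label{glue}
For blocks $X$ and $X'$ we have
\begin{enumerate}
\item $F(X*X')\simeq F(X)\oplus F(X')$, by restriction;
\item $\bar E(X*X')\simeq\bar E(X)\otimes\bar E(X')[-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the glued algebra, let $e,e'$ be the units of $\Lambda,\Lambda'$, and put $M=eBe'$. Take cochains relative to $\kk e\times\kk e'$. A composable string of inputs has at most one entry in $M$. So for each bimodule $L$ there is an exact sequence
\begin{equation}\label{ses}
0\to C_M(eLe')\to C(B,L)\to C(\Lambda,eLe)\oplus C(\Lambda',e'Le')\to0.
\end{equation}
Here $C_M(eLe')$ consists of the cochains with an input in $M$, and is the bar model of $\RHom_{\Lambda\otimes\Lambda'^{\mathrm{op}}}(M,eLe')[-1]$. Both $L=B$ and $L=\End_\kk(N\oplus N')$ have $eLe'=M$. Thus $\chi$ is the identity on the first term, which proves (\textit i).

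Let $\iota\in C_M(M)$ be the identity of $M=N\otimes N'^*$. By the K\"unneth formula, the cup product $f\otimes f'\mapsto f\cup\iota\cup f'$ is a quasi-isomorphism $E(X)\otimes E(X')[-1]\to C_M(M)$. The connecting map of \eqref{ses} sends $f$ to $\pm f\cup\iota$ and $f'$ to $\pm\iota\cup f'$. Hence $\bar E(X*X')$ receives a quasi-isomorphism from the total complex of
\[
\kk\to E(X)\oplus E(X')\to E(X)\otimes E(X'),
\]
which is $\bar E(X)\otimes\bar E(X')[-1]$.
\end{proof}

\subsection{The six blocks}

\begin{lemma}\label{local}
In type VI the complex $\bar E$ is acyclic. In the other types its cohomology is one-dimensional, in degree $3$ for type I, degree $0$ for type II, and degree $1-w$ otherwise.

In all types $\chi$ is surjective on $\mathrm H^1$ and $\mathrm H^2$. Its kernel on $\mathrm H^2$ is zero unless the block encloses a contributing component. In that case the kernel is all of $\HH^2(\Lambda)$ and is one-dimensional.
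\end{lemma}

\begin{proof}
Types II and VI are semisimple. The other algebras are quadratic monomial, so we use the Koszul bimodule resolution \cite{Bar}. A cochain then assigns values to the vertices and to the paths all of whose length $2$ subpaths are relations. Write $(\gamma,u)$ for the cochain $\gamma\mapsto u$.

\emph{Type III.} There are no relations. A basis of $\HH^\bullet$ is given by $1$, $(q,q)$, $(q,p_1\cdots p_s)$ and, if $s=1$, also $(p_1,q)$. Their degrees are $0$, $1$, $1-w$ and $1+w$. The first and third map to a basis of $\mathrm H^\bullet E$, and the others map to zero.

\emph{Types IV and V.} Both complexes have basis $q^n$ and $q^np$ for $n\ge0$, where $|q|=w$ and $|p|=1-w$. In type IV these symbols stand for $(p^n,1)$ and $(p^n,p)$, and infinite sums are allowed. In type V they stand for $(1,q^n)$ and $(q,q^n)$. The differential is
\[
q^n\mapsto\pm\bigl(1-(-1)^{nw}\bigr)q^{n+1}p,
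\]
and $\chi$ is the projection onto $E\simeq\langle1,p\rangle$. The elements of degree $2$ in its kernel are $q^n$ with $nw=2$, which gives a nonzero class, and $q^{n+1}p$ with $nw=1$, which is a coboundary.

\emph{Type I.} The matrix units $x=E_{12}$, $y=E_{23}$, $z=E_{34}$ are arrows $x,z\colon a\to b$ and $y\colon b\to a$, with relations $yx=zy=0$. Up to sign, the differential pairs off twelve basis cochains:
\begin{align*}
(e_a,xy)&\mapsto(z,xyz),&(x,z)&\mapsto(yx,yz),&(yx,e_b)&\mapsto(zyx,z),\\
(e_b,yz)&\mapsto(x,xyz),&(z,x)&\mapsto(zy,xy),&(zy,e_a)&\mapsto(zyx,x).
\end{align*}
The other six are $(\gamma,\gamma)$ for $\gamma=e_a,e_b,x,y,z$, and $(zyx,xyz)$. They have degrees $0$, $1$ and $3$, so $\HH^2=0$. The resolution
\[
0\to\Lambda e_a\xrightarrow{z}\Lambda e_b\xrightarrow{y}\Lambda e_a\xrightarrow{x}\Lambda e_b\to N\to0
\]
computes $E$ as $\langle n_2,n_4\rangle\xrightarrow{x}\langle n_1,n_3\rangle\xrightarrow{y}\langle n_2,n_4\rangle\xrightarrow{z}\langle n_1,n_3\rangle$. Its cohomology is spanned by the first $n_4$ and the last $n_1$, in degrees $0$ and $3$.
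\end{proof}

\begin{theorem}\label{hh}
Let $A$ be a standard algebra of $\bS$ with total module $N$. Restriction to the contributing blocks, together with $\chi$, gives an isomorphism
\[
\HH^2(A)\simeq\bigoplus_{i\text{ contributing}}\HH^2(\Lambda_i)\oplus\Ext^2_A(N,N).
\]
The last summand is $\kk$ if $\partial_0$ contributes, and is zero otherwise. In particular $\dim\HH^2(\W(\bS))=d$.
\end{theorem}

\begin{proof}
Lemma \ref{glue}(\textit i) gives an exact sequence
\[
\textstyle\bigoplus_i\mathrm H^2F(X_i)\to\HH^2(A)\xrightarrow{\chi}\Ext^2_A(N,N).
\]
By Lemma \ref{local}, $\mathrm H^2F(X_i)$ is $\HH^2(\Lambda_i)$ for contributing blocks and is zero for the others. Restriction to the contributing blocks is therefore a left inverse of the first map.

We have $\Ext^2_A(N,N)=\mathrm H^2\bar E$, which is computed by Lemma \ref{glue}(\textit{ii}). If $\partial_0$ has several stops, there is a block of type VI and $\bar E$ is acyclic. Otherwise its cohomology is one-dimensional, and by \eqref{ph} it lies in degree
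\[
4g+K+\textstyle\sum_{i\ne0}(2-w_i)-1=1+w_0.
\]
It remains to see that $\chi$ is onto. For a single block this is part of Lemma \ref{local}. For several blocks the generator has the form $f\cup\iota\cup f'$. It lies in $C_M(M)$, on which $\chi$ is the identity.
\end{proof}

\section{Deformations of partially wrapped Fukaya categories}\label{s:def}

A \emph{family} over $\mathbb A^d$ is a DG algebra over $\kk[x_1,\dots,x_d]$ which is free as a graded module. Its Kodaira--Spencer map $\mathrm T_\lambda\mathbb A^d\to\HH^2(B_\lambda)$ sends a tangent vector to the class of the corresponding derivative of the structure maps. The family is \emph{versal} at $\lambda$ if this map is surjective, and \emph{semi-universal} if it is bijective.

\subsection{The family}

We deform the contributing blocks of types III and IV over $\kk[x]$ by
\begin{equation}\label{three}
dp=xq\quad(\text{III}),\qquad p^2=x\quad(\text{IV},\ w=1),\qquad dp=x\quad(\text{IV},\ w=2).
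\end{equation}
In the first case $N$ is unchanged, and in the other two $N=\Lambda$. By the proof of Lemma \ref{local}, the derivative at $x=0$ spans $\HH^2(\Lambda)$ in each case. For $x\ne0$, the first two blocks are quasi-isomorphic to the block of type II, and in the third both $\Lambda$ and $N$ are acyclic.

For a contributing block of type V, the class in $\HH^2$ is a curvature term. We replace such a block by the family of type IV with the same $w$, and let $J$ be the set of these blocks. Gluing all the blocks, with one parameter for each contributing component other than $\partial_0$, gives a family $B_\lambda$.

Let $\W_\lambda\subset\mathrm D(B_\lambda)$ be the thick subcategory generated by $B_\lambda$ and the modules $B_\lambda e_j\otimes^{\mathrm L}_{\Lambda_j}M$, for $j\in J$ and $M$ finite-dimensional. By \eqref{lvdb} we have $\HH^\bullet(\W_\lambda)\simeq\HH^\bullet(B_\lambda)$.

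\subsection{The curvature problem}

\begin{lemma}\label{change}
Let $B$ be glued from blocks $(\Lambda_i,N_i)$. Let $P_i$ be cofibrant $\Lambda_i$-modules such that $V_i=N_i^*\otimes_{\Lambda_i}P_i$ has finite-dimensional cohomology, and put $U_i=\Hom_{\Lambda_i}(P_i,N_i)=V_i^*$. Then the endomorphism algebra of $\bigoplus_iBe_i\otimes_{\Lambda_i}P_i$ is quasi-isomorphic to the gluing of the triples $(\End P_i,U_i,V_i)$.
\end{lemma}

\begin{proof}
By adjunction, the morphisms from the $i$th summand to the $j$th form the complex $\Hom_{\Lambda_i}(P_i,e_iBe_j\otimes_{\Lambda_j}P_j)$. This is $0$ for $i>j$ and $\End P_i$ for $i=j$. For $i<j$ it is $\Hom_{\Lambda_i}(P_i,N_i\otimes V_j)$, into which $U_i\otimes V_j$ maps quasi-isomorphically. Composition is given by the pairing of $V_j$ with $U_j$.
\end{proof}

\begin{proposition}\label{fibres}
Each $B_\lambda$ is formal, and $\W_\lambda\simeq\W(\bS_\lambda)$.
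\end{proposition}

\begin{proof}
Among the blocks with $\lambda_i\ne0$, delete the acyclic ones and replace the others by $\kk\times\kk$. This gives a quasi-isomorphic subalgebra of $B_\lambda$ with zero differential, so $B_\lambda$ is formal. The subalgebra is a standard algebra of $\bS_\lambda$, except that the blocks $j\in J$ with $\lambda_j=0$ have type IV in place of type V.

For such a block $\Lambda=\kk[p]/(p^2)$, take the resolution
\[
P=\textstyle\bigoplus_{n\ge0}\Lambda v_n,\qquad|v_n|=-nw,\qquad dv_n=(-1)^{nw}p\,v_{n-1}
\]
of the simple module, where $v_{-1}=0$. It generates the finite-dimensional modules. For all other blocks take $P_i=\Lambda_i$; if such a block belongs to $J$, it is semisimple. The induced modules then generate $\W_\lambda$.

Since $w\ne0$, the chain map $q\colon v_n\mapsto v_{n-1}$ defines a quasi-isomorphism $\kk[q]\to\End P$. As $N^*$ is free of rank one, $V$ is a shift of $P$. Its cohomology is spanned by $v_0$, which is killed by $q$. So we have quasi-isomorphisms of triples
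\[
(\End P,U,V)\leftarrow(\kk[q],U,\kk v_0)\to(\kk[q],\kk,\kk),
\]
and the last triple is the block of type V. By Lemma \ref{change}, $\W_\lambda$ is the perfect derived category of a standard algebra of $\bS_\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The dimension formula is Theorem \ref{hh}. If $\bS$ is not exceptional, choose a $\partial_0$ that does not contribute, so that the family has $d$ parameters. Proposition \ref{fibres} gives (\textit i) and the formality of $B_\lambda$. A standard algebra of $\bS_\lambda$ provides the formal generator in (\textit{iii}).

By Theorem \ref{hh} applied to $\bS_\lambda$, the dimension of $\HH^2(B_\lambda)$ is the number of indices $i$ with $\lambda_i=0$. For such an $i$, the Kodaira--Spencer class of $\partial/\partial x_i$ restricts to a nonzero class on the $i$th block and to zero on the others. These classes are therefore independent, and so form a basis. This proves (\textit{ii}).

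If no $\lambda_i$ vanishes, then $\HH^2(\W_\lambda)=0$. A graded algebra whose Hochschild cohomology vanishes in total degree $2$ is intrinsically formal \cite{Kad}, which proves (\textit{iv}).\qed

\begin{remark}[Finite-dimensional families]
The Koszul duality above only needs $w\ne0$. We may thus enlarge $J$ to all blocks of type V with $w\ne0$. Then $B_\lambda$ is finite-dimensional unless a fully wrapped component has winding number $0$. Such a component can be given a stop by Proposition \ref{stop}.
\end{remark}

\section{Exceptional surfaces}\label{s:exc}

\subsection{A counterexample}

Let $\bS$ be the annulus with one boundary stop on a component of winding number $1$, and a full boundary stop on the other component, of winding number $-1$. Then $d=1$ and $\W(\bS)\simeq\per\kk[p]/(p^2)$ with $|p|=2$. No component is fully wrapped, so \cite[Theorem 6.1]{BSW2} asserts the existence of a family of the following kind.

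\begin{proposition}\label{counter}
There is no family of DG algebras which is semi-universal at $0$, with $B_0$ formal and $\per B_0\simeq\W(\bS)$.
\end{proposition}

\begin{proof}
Suppose there is one. A Kodaira--Spencer class has no component of length zero, so it acts trivially on the object $B_0$. Hence all of $\HH^2(\W(\bS))$ acts trivially on $B_0$ and on its summands.

Let $G$ contain one copy of each indecomposable summand of $B_0$, up to shift. It is again a formal generator, and the finite-dimensional algebra $H=\Ext^\bullet(G,G)$ has a graded algebra homomorphism $\pi\colon H\to\kk$. Since $\kk[p]/(p^2)$ is a symmetric algebra, $\W(\bS)$ is $2$-Calabi--Yau. So $H$ has a nondegenerate trace $\tau\colon H^2\to\kk$. Define $z\in H^2$ by $\tau(zy)=\pi(y)$ for all $y$. Then $zy=\pi(y)z=yz$. Thus $z$ is a nonzero central element, and it gives a class in $\HH^2(H)=\HH^2(\W(\bS))$ acting nontrivially on $G$. This is a contradiction.
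\end{proof}

\subsection{Adding a stop}

Theorem \ref{exc}(\textit i) follows from the next result, applied to $\bS$ and to $\bS_\lambda$. Indeed $\bar\bS$ is not exceptional and has the same contributing components as $\bS$.

\begin{proposition}\label{stop}
Let $\partial$ be a non-contributing component of $\bS$ without boundary stops, and let $\bar\bS$ have exactly one boundary stop there. Then $\W(\bS)$ is a localization of $\W(\bar\bS)$ if $\partial$ had no stop, and a full subcategory if it had a full boundary stop. The induced map $\HH^2(\W(\bar\bS))\to\HH^2(\W(\bS))$ is bijective.
\end{proposition}

\begin{proof}
Use the same $\partial_0$ for both surfaces. The blocks differ only at $\partial$, where $\bar\bS$ has a non-contributing block of type III with arrows $p$ and $q$.

Since $p$ acts invertibly on the module of this block, $\cone(p)$ has no morphisms to or from the projectives of the other blocks, and none to the total module. The quotient by $\cone(p)$ therefore only inverts $p$ in this block. Up to Morita equivalence this leaves the block of type V.

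The module of the block is resolved by $P=\cone(q)$, and $\End P$ is quasi-isomorphic to $\kk[p]/(p^2)$ with $|p|=1-w$. By Lemma \ref{change}, taking $P$ in place of the projectives gives a full subcategory with a block of type IV. It contains the total module, which is built from the modules induced from the $N_i$.

In both cases the comparison functor preserves the other blocks and the total module, together with their endomorphisms. So the induced map commutes with the two isomorphisms of Theorem \ref{hh}.
\end{proof}

\section{Fukaya categories of pillowcases}\label{s:pillow}

Now let all components contribute. By \eqref{ph} the genus is $0$, and exactly three blocks have type II or $w=1$. Call these \emph{special}, and call the blocks with $w=2$ \emph{punctures}. Order the blocks so that $X_1$, $X_{r-1}$ and $X_r$ are special. Section \ref{s:def} gives a family in $x_1,\dots,x_{d-1}$, and we need one more parameter $t$ for $\partial_0$.

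\subsection{The last parameter}

Each $\bar E(X_i)$ contains a cocycle $\varepsilon_i$, polynomial in the parameter $x$ of the block, which spans the cohomology of every fibre.
\begin{itemize}
\item In type II it is an idempotent of rank one.
\item In type III, with $p,q\colon a\to b$, it is $(q,p)\pm xe_b$, where the sign makes it closed.
\item In type IV it is multiplication by $p$. For a puncture, where $dp=x$, it also has the component $\pm x$ in the summand $\kk$ of the cone.
\end{itemize}
Let $\varphi$ be the image of $\varepsilon_1\otimes\dots\otimes\varepsilon_r$ under the map of Lemma \ref{glue}(\textit{ii}). It is a sum of terms
\[
\varepsilon_{i_1}\cup\iota\cup\dots\cup\iota\cup\varepsilon_{i_n},
\]
each containing the three special blocks and multiplied, up to sign, by the parameters of the omitted punctures. So $\varphi$ is a Hochschild $2$-cocycle of $B$ with values in $e_1Be_r$, and it vanishes on inputs from $e_1Be_r$. Thus $\varphi\circ\varphi=0$, and adding $t\varphi$ to the structure maps of $B$ gives a family of A$_\infty$ algebras over $\mathbb A^d$.

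We again denote this family by $B_\lambda$ and define $\W_\lambda$ as before. Proposition \ref{fibres} applies when $t=0$. The family is semi-universal at $0$ by Theorem \ref{hh}, since there $\chi(\varphi)$ spans $\Ext^2(N,N)$.

\begin{lemma}\label{tilt}
Over $\mathbb A^d$, this family is Morita equivalent to a family of finite-dimensional algebras in degree $0$.
\end{lemma}

\begin{proof}
Call a generator $G$ of $\per\Lambda$ \emph{good} for a block $(\Lambda,N)$ if it has $N$ as a summand and $\Ext^\bullet(G,G)$ lies in degree $0$ in every fibre. For a special block, $G=N$ is good in types II and IV. In type III we have $N\simeq\cone(q)$, and $G=\Lambda e_a\oplus N$ is good.

Let $G$ be good for $X$, and let $X'$ be a puncture, so that $\bar E(X')\simeq\kk[1]$. We claim that $G\oplus\tilde N$ is good for $X*X'$, where $\tilde N=N\oplus N'$ is the total module. It generates because $N'=\Lambda'$. We have $\RHom(G,\tilde N)=\RHom_\Lambda(G,N)$, and \eqref{ses} with $L=\Hom_\kk(\tilde N,G)$ gives
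\[
\RHom(\tilde N,G)\simeq\RHom_\Lambda(N,G)\otimes\bar E(X')[-1].
\]
Both have cohomology in degree $0$. So does $\RHom(\tilde N,\tilde N)$, by Lemma \ref{glue}(\textit{ii}).

We obtain good generators of the three blocks $X_1*\dots*X_{r-2}$, $X_{r-1}$ and $X_r$. Regard them as twisted complexes over $B$. The complexes of morphisms between them do not depend on $t$, since $\varphi$ needs two inputs off the diagonal of this coarser gluing. By Lemma \ref{change} their cohomology lies in degree $0$ in every fibre. Hence their joint endomorphism algebra is quasi-isomorphic to its $\mathrm H^0$. This is a finitely generated projective, hence free, module whose formation commutes with base change.
\end{proof}

Morita equivalences over the base preserve Kodaira--Spencer classes, so we may use either family.

\subsection{Proof of Theorem \ref{exc}(\textit{ii})}

\emph{Versality on the coordinate hyperplanes.} For a family of finite-dimensional algebras, versality at $\lambda$ is the exactness of $\kk^d\oplus C^1\to C^2\to C^3$. This is an open condition. Rescaling $q$ in type III and $p$ in type IV gives an action of $(\kk^\times)^{d-1}$ on our family, with
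\[
x_i\mapsto s_i^{a_i}x_i,\qquad t\mapsto t/\textstyle\prod_is_i,\qquad a_i\in\{1,2\}.
\]
Suppose $\lambda$ has $\nu\ge1$ zero coordinates. Its orbit consists of all points with the same zero coordinates, so it has $0$ in its closure. Thus the family is versal at $\lambda$. Tangent vectors to the orbit have zero Kodaira--Spencer class, so
\begin{equation}\label{bound}
\dim\HH^2(\W_\lambda)\le\nu.
\end{equation}

\emph{Pillowcases.} Let all coordinates be nonzero. Delete the punctures and replace the special blocks by $\kk\times\kk$. The resulting quasi-isomorphic subalgebra has six idempotents and twelve further basis elements $u_{ij}$, $v_{jk}$, $w_{ik}$, with $i,j,k\in\{1,2\}$ and
\[
u_{ij}v_{jk}=c_{ijk}w_{ik},\qquad c_{ijk}=1+\tau\alpha_i\beta_j\gamma_k.
\]
Here $\tau$ is $\pm t$ times the parameters of the punctures, and $\alpha,\beta,\gamma$ list the eigenvalues of the three special $\varepsilon$'s. These are $(0,1)$ in type II, $(0,\pm x)$ in type III, and $(-\sqrt x,\sqrt x)$ in type IV.

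If all $c_{ijk}$ are nonzero, rescaling the basis makes seven of them $1$. The remaining invariant is $\kappa=\prod c_{ijk}^{(-1)^{i+j+k}}$. For $\kappa\ne1$, the perfect derived category of this algebra is the Fukaya category of a pillowcase, as defined in \cite[Section 7]{BSW2}. Its $\HH^2$ is the cokernel of the map $\kk^{12}\to\kk^8$ given by infinitesimal rescalings. This is one-dimensional and is detected by $d\log\kappa$.

Put $z=\tau\alpha_2\beta_2\gamma_2$, so that $m=z^4$ is a monomial in all the coordinates. If $h$ special blocks have type IV, then
\[
\kappa=1+z\quad(h=0),\qquad\kappa=\Bigl(\frac{1+z}{1-z}\Bigr)^{2^{h-1}}\quad(1\le h\le3).
\]
For $m\ne0,1$ we see that all $c_{ijk}\ne0$, that $\kappa\ne1$, and that $\partial\kappa/\partial t\ne0$. So $\W_\lambda$ is the category of a pillowcase, and the family is versal at $\lambda$.

\emph{Fibres with a boundary stop.} It remains to identify $\W_\lambda$ when $t\ne0$ and some block $X_j$ of type III has $\lambda_j=0$. Let $\lambda^\circ$ be obtained by setting $t=0$. By Theorem \ref{hh},
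\begin{equation}\label{dims}
\dim\HH^2(\W(\bS_\lambda))=\nu,\qquad\dim\HH^2(\W_{\lambda^\circ})=\nu+1.
\end{equation}
The next two paragraphs apply to both $\lambda$ and $\lambda^\circ$. Let $p,q\colon a\to b$ be the arrows of $X_j$, and write $P_v$ and $S_v$ for the projective and simple modules at a vertex $v$.

The cocycle $\varphi$ vanishes unless $q$ is among its inputs. Deleting $b$ therefore leaves a gluing which does not involve $t$, with a block of type VI in place of $X_j$. By Proposition \ref{fibres}, the generators other than $P_b$ generate a subcategory $\mathcal D\simeq\W(\mathbf T)$. Here $\mathbf T$ has genus $0$, and its component $\partial_0$ has two segments $I$ and $I'$. Let $L$ and $L'$ be the arcs cutting off the stops that follow $I$ and $I'$, respectively. By (W2), $\Ext^\bullet(L',L)$ is one-dimensional. Also $\Ext^\bullet(L,-)$ and $\Ext^\bullet(-,L')$ are one-dimensional on $P_a$ and vanish on the other generators of $\mathcal D$. As no cycle passes through $a$, this determines the two functors up to shift.

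The cone of $p\colon P_a\to P_b$ has cohomology $\langle q,e_b\rangle$, so there is a triangle
\[
S_a[-1]\to\cone(p)\to S_b.
\]
The module $S_a=\cone(N_1\oplus\dots\oplus N_{j-1}\to P_a)$ lies in $\mathcal D$, so it is a shift of $L'$. Since $p$ acts invertibly on $N_j$, the functor $\RHom(\cone(p),-)$ on $\mathcal D$ is a shift of $\RHom(L,-)$. Moreover $\RHom(\mathcal D,S_b)=0$ and $\RHom(S_b,S_b)=\kk$. So our category is obtained from $\mathcal D$ by adjoining an exceptional object $S_b$ with
\[
\RHom(S_b,-)|_{\mathcal D}\simeq\RHom(\cone(f),-),
\]
where $f$ is a morphism between fixed shifts of $L'$ and $L$. Up to equivalence, the result depends only on whether $f=0$.

If $f\ne0$, the result is $\W(\bS_\lambda)$. To see this, dissect $\mathbf T$ again, using $I'$ in place of $I$ and putting the block of type VI last. In genus $0$ the other blocks are unchanged. The projective and simple modules of the last block are now $L'$ and $L$, so the total module of the other blocks is a shift of $\cone(f)$. Adjoining the exceptional object therefore turns the last block into one of type II. This gives a standard algebra of $\bS_\lambda$, with the $j$th component in the role of $\partial_0$.

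By \eqref{dims} we must have $f=0$ at $\lambda^\circ$. By \eqref{bound} and \eqref{dims} we have $\W_\lambda\not\simeq\W_{\lambda^\circ}$, so $f\ne0$ at $\lambda$. Hence $\W_\lambda\simeq\W(\bS_\lambda)$.\qed

\end{document}
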